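\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\ta}{\mathcal{Q}}
\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\const}{\mathrm{const}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}

\begin{document}

\title{\textbf{A short proof of recurrence for \\ quenched random Lorentz tubes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
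\maketitle

\begin{abstract}
Cristadoro, Lenci and Seri proved that almost every member of a stationary
ensemble of planar Lorentz tubes with finite horizon is recurrent. Their
argument rests on the fundamental theorem for hyperbolic billiards. We give a
self-contained proof that uses neither that theorem nor invariant manifolds.
We show that the set of orbits with positive drift has finite perimeter, and
that its boundary cannot survive the stretching caused by the scatterers.
\end{abstract}

\bigskip

{\bfseries
A particle travels in an infinite channel and bounces off convex obstacles that
were placed at random, once and for all. Does it keep coming back? The answer
is yes for almost every arrangement of the obstacles, but the existing proof
passes through one of the hardest parts of the theory of chaotic billiards.
Here the answer is derived from the law of reflection and a classical fact
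about perimeters. If some orbits drifted to the right, the frontier between
them and the other orbits would have finite length in every cell. It would
also be preserved by the dynamics and lengthened at every collision. These
properties turn out to be incompatible.
}

\section{Introduction}
\label{sec-int}

A \emph{Lorentz tube} (LT) is a billiard in a chain of congruent polygonal
cells, each containing some convex scatterers. When the scatterers are drawn
from a stationary law and then kept fixed, one speaks of a \emph{quenched
random} LT. The invariant measure is infinite, so recurrence does not follow
from Poincar\'e's theorem.

Almost sure recurrence was established by Cristadoro, Lenci and Seri
\cite{cls}, with a proof in three layers. The first is the hyperbolic theory
of \cite{l1,l2}: local stable and unstable manifolds, their absolute
continuity, and Sinai's fundamental theorem \cite{si,lw}, by which typical
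points are joined by chains of such manifolds. The second is Hopf's argument,
which gives the ergodicity of a finite-measure system called the point of view
of the particle. The third is Schmidt's recurrence theorem for cocycles
\cite{s}, later replaced in \cite{sldc} by that of Atkinson \cite{at}. Nearly
all the work lies in the first layer, which also underlies the subsequent
studies of aperiodic Lorentz systems known to us \cite{sldc,lt,cl}.

Our proof dispenses with all three. Recurrence follows by a counting argument
once the orbits are known to have no drift. So let $A$ be the set of orbits
whose drift exceeds some $\eps>0$. Two linear recursive inequalities show that
$A$ has finite perimeter. The boundary of $A$ is invariant, and every curve is
stretched either in the future or in the past, so this boundary has length
zero. It follows that $A$ is symmetric under time reversal. Since time
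reversal changes the sign of the drift, $A$ is null. Apart from the theorems
of Birkhoff and Poincar\'e, the only substantial result we quote is the
structure theorem for sets of finite perimeter, which has no dynamical
content.

In words, what we prove is the theorem of \cite{cls}: under the hypotheses
(A1)--(A5) of that paper, almost every LT is recurrent. Two conditions are used
there without being listed, and we make them explicit in Section
\ref{sec-pre}. The particle must meet curved walls, and the $C^3$ regularity of
the scatterers must be controlled from cell to cell. The original argument
takes this control to be uniform. We need only a logarithmic moment, and
nothing at all if the cells are independent. We make no claim about purely
polygonal tubes, or about dependent cells for which even that moment is
infinite. The argument of \cite{cls} does not apply to those cases either.

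Several ingredients are borrowed. The point of view of the particle comes from
\cite{cls,l2}, and the counting argument is that of Kesten, Spitzer and Whitman
for the range of a random walk \cite[\S4]{sp}. The recursion for dispersing
fronts is Sinai's \cite{si,cm}. Our recursive inequalities are of
Lasota--Yorke type \cite{ly}, and are akin to the growth lemmas of \cite{cm} and
the estimates of \cite{dz}. Playing the future against the past is Hopf's idea
\cite{h}. Invariant densities of bounded variation for piecewise
area-preserving maps are studied in \cite{zl}. What we have not found elsewhere
is the a priori bound on the perimeter and its use in place of the fundamental
theorem.

\medskip

Section \ref{sec-pre} describes the model and the geometry of a single flight.
Section \ref{sec-rec} reduces recurrence to the absence of drift. Section
\ref{sec-bdry} contains the two main arguments and the theorem. Section
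\ref{sec-ext} collects some complements.

\section{Preliminaries and main assumptions}
\label{sec-pre}

We keep the setting of \cite{cls}. A closed polygon $C_0$ has two sides $G^1$
and $G^2=\tau G^1$, where $\tau$ is a translation. The \emph{cells}
$C_n:=\tau^nC_0$, $n\in\Z$, tile the tube, and the translates of $G^1$ are the
\emph{gates}. The cell $C_n$ contains at most $N$ disjoint closed convex
\emph{scatterers}. They are determined by the coordinate $\ell_n$ of a random
sequence $\ell\in\Omega^\Z$ with law $\Pi$. Removing them from the tube leaves
the table $\ta_\ell$, in which the particle moves at unit speed with specular
reflections.

Let $\mM$ be the set of position--velocity pairs $(q,v)$ that cross a gate, and
$T_\ell$ the map from one crossing to the next. It preserves the flux $\mu$ of
the Liouville measure. We use the letter $\mu$ for this flux on every cross
section. The hypotheses of \cite{cls} are as follows. They hold for almost
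every $\ell$, with non-random constants.

\begin{itemize}
\item[(A1)] $\Pi$ is invariant and ergodic under the shift $\sigma$.
\item[(A2)] The boundary of each scatterer consists of at most $K$ compact
  $C^3$ pieces, meeting only at their endpoints.
\item[(A3)] A trajectory that leaves a curved piece next reaches a curved piece
  after a time $\gm\in[\gm_m,\gm_M]$, where $\gm_m>0$, and after at most $M$
  flat reflections.
\item[(A4)] Each piece is either flat or has curvature $k\ge k_m>0$.
\item[(A5)] For all $i,j$, some non-singular trajectory enters $C_0$ at $G^i$
  and exits at $G^j$.
\end{itemize}

Here are the two tacit conditions. Let $V_n$ be the total variation of the
radius of curvature $1/k$, summed over the curved pieces in $C_n$.

\begin{itemize}
\item[(B1)] Almost every trajectory through a gate meets a curved piece.
\item[(B2)] $\int\log^+V_0\,d\Pi<\infty$.
\end{itemize}

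Condition (B1) is part of what finite horizon means, and the hyperbolicity
asserted in \cite{cls} requires it. We show in Section \ref{sec-ext} that it
follows from (A2)--(A4) unless the particle can enter a purely polygonal
component of the table.

As for (B2), the theory quoted in \cite{cls} assumes bounded curvature and
uses distortion estimates that are uniform over the scatterers
\cite[\S\S2--3]{l1}. In other words, the pieces in (A2) are understood to be
uniformly $C^3$, as is written out in the higher-dimensional sequel
\cite{sldc}. In that case $V_0$ is bounded, which is much more than (B2) asks.

\medskip

We work with the collisions at curved pieces. A \emph{vertex} is an endpoint of
a piece or a corner of a cell. Removing the vertices cuts the curved pieces into
open \emph{arcs}, boundedly many per cell. By (A3), no other wall touches an
arc. A \emph{singular contact} occurs when a trajectory meets a vertex or is
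tangent to a scatterer.

Let $\mD$ be the set of pairs $x=(q,v)$ with $q$ on an arc and $v$ pointing
strictly into the table. Let $\nu(x)$ be the index of the cell of that arc, and
$\mD_n:=\{\nu=n\}$. Denote by $\al$ the argument of the normal at $q$, and by
$\ph\in(-\pi/2,\pi/2)$ the angle from the normal to $v$. In the coordinates
$(\al,\ph)$, each arc contributes to $\mD$ an open \emph{rectangle} of bounded
size. We set
\[
  \theta:=\al+\ph,\qquad s:=\frac{\cos\ph}{k}\le\frac1{k_m},
  \qquad\text{so that}\qquad d\mu=s\,d\al\,d\ph .
\]
Thus $\theta$ is the argument of $v$. We write $v^\perp:=dv/d\theta$.

A point $x\in\mD$ is \emph{regular} if its trajectory reaches an arc again with
no singular contact. We then denote by $Px$ the state just after that
collision. The regular points form an open set of full measure, on which $P$ is
a $\mu$-preserving $C^2$ diffeomorphism onto its image. The time reversal
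$I(\al,\ph):=(\al,-\ph)$ satisfies $IPI=P^{-1}$. By (A3) there is a constant
$L$ such that $|\nu\circ P-\nu|\le L$.

\begin{lemma}
\label{lem-der}
At a regular point $x$, with primes denoting values at $Px$,
\begin{equation}
\label{eq-der}
  d\ph'-d\al'=\pm\,d\theta,\qquad
  s'\,d\al'=\pm\,(s\,d\al+\gm\,d\theta).
\end{equation}
The two signs are equal and locally constant. Moreover,
$|d\gm|\le(|d\al|+|d\al'|)/k_m$.
\end{lemma}

\proof Unfold the flat reflections, so that $q'=q+\gm v$. Since
$|dq|=|d\al|/k$ and $dq\cdot v^\perp=s\,d\al$, we have
\[
  dq'\cdot v^\perp=s\,d\al+\gm\,d\theta,\qquad d\gm=(dq'-dq)\cdot v .
\]
At the far end, $-v$ has argument $\al'-\ph'$. Hence $d\theta=d\al'-d\ph'$ and
$dq'\cdot v^\perp=-s'\,d\al'$. Undoing a reflection changes the signs of both
$d\al'$ and $d\ph'$.
\qed

To describe the singularities in a given rectangle, place the origin on its arc
and set $\xi:=q\cdot v^\perp$. Then $(\theta,\xi)$ are coordinates for the
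oriented line of $x$, and
\[
  d\xi=s\,d\al-(q\cdot v)\,d\theta .
\]
An oriented line leaves a convex set at most once. So $x\mapsto(\theta,\xi)$ is
injective on the rectangle, and $d\mu=d\theta\,d\xi$.

\begin{lemma}
\label{lem-sing}
Each rectangle has a family $\mH$ of Lipschitz functions $h(\theta)$, of
uniformly bounded cardinality, with these properties.
\begin{itemize}
\item[(a)] Wherever $h\in\mH$ is differentiable,
  $d(\xi-h(\theta))=s\,d\al+t\,d\theta$, with $t$ uniformly bounded.
\item[(b)] Every boundary point and every non-regular point of the rectangle
  satisfies $\xi=h(\theta)$ for some $h\in\mH$. For a non-regular point, $h$
  can be chosen so that $t>0$ if $h$ is differentiable there.
\end{itemize}
\end{lemma}

\proof Take the vertices and scatterers within distance $\gm_M$ of the arc.
Apply to them all compositions of at most $M$ reflections in the flat walls
within that distance. This gives boundedly many convex sets $B$, at bounded
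distance from the origin. Let $\mH$ consist of their support functions
$\max_{p\in B}p\cdot v^\perp$ and $\min_{p\in B}p\cdot v^\perp$. Where such a
function $h$ is differentiable, $h'=-p\cdot v$ for any point $p$ that attains
the extremum. This gives (a), with $t=(p-q)\cdot v$.

At a boundary point of the rectangle, the line passes through an endpoint of the
arc or is tangent to it. At a non-regular point, the trajectory has a first
singular contact at a positive time. By (A3), applied to nearby regular points,
this happens within time $\gm_M$ and within $M$ reflections. So the unfolded
line supports one of the sets $B$ at a point ahead of $q$.
\qed

\section{Recurrence}
\label{sec-rec}

\begin{definition}
A measure-preserving map is \emph{recurrent} if, for every measurable set $B$,
almost every point of $B$ returns to $B$.
\end{definition}

We adopt the point of view of the particle, on the cross section $\mD$. Let
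$\Sigma$ be the set of pairs $(x,\ell)$ with $x\in\mD_0$ in the LT $\ell$, and
give it the finite measure $d\lambda:=d\mu\,d\Pi$. Define
\[
  e(x,\ell):=\nu(Px),\qquad F(x,\ell):=(\tau^{-e}Px,\ \sigma^e\ell).
\]
The map $F$ is invertible mod $\lambda$. It preserves $\lambda$, because on each
level set of $e$ it is composed of maps that preserve $\mu$ and $\Pi$. The
Birkhoff sums of the bounded function $e$ are the numbers $\nu(P^nx)$.

Forward and backward Birkhoff averages agree almost everywhere. Using also the
stationarity of $\Pi$, we find that the \emph{drift}
\begin{equation}
\label{eq-drift}
  u(x):=\lim_{n\to+\infty}\frac{\nu(P^nx)}{n}
       =-\lim_{n\to+\infty}\frac{\nu(P^{-n}x)}{n}
\end{equation}
exists for almost every $\ell$ and almost every $x\in\mD$. It satisfies
$u\circ P=u$ and $u\circ I=-u$.

\begin{proposition}
\label{prop-rec}
If $u=0$ almost everywhere, for almost every $\ell$, then $(\mM,T_\ell,\mu)$ is
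recurrent for almost every $\ell$.
\end{proposition}

\proof Let $W\subset\Sigma$ be the set where $\nu(P^nx)\ne0$ for all $n\ge1$.
Then $F^j(x,\ell)\in W$ means that the orbit of $x$ visits the cell
$\nu(P^jx)$ for the last time at step $j$. This happens at most once per cell,
so
\[
  \frac1n\sum_{j=0}^{n-1}\ind_W\circ F^j
  \le\frac1n\Big(1+2\max_{0\le j<n}|\nu(P^jx)|\Big)\longrightarrow0
  \quad\text{a.e.}
\]
The left side is at most $1$ and has integral $\lambda(W)$. Hence
$\lambda(W)=0$. By stationarity, for almost every $\ell$ and every $m$, almost
every point of $\mD_m$ returns to $\mD_m$. Poincar\'e's theorem, applied to the
return maps of these sets of finite measure, shows that $P$ is recurrent.

Suppose now that $B\subset\mM$ has positive measure and that none of its points
returns to it. By (B1) and (A3), the points $x\in\mD$ whose flight to $Px$
passes through $B$ form a set of positive measure. Almost all of them return to
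that set, so their trajectories pass through $B$ twice. This is a
contradiction.
\qed

\section{The boundary of an invariant set}
\label{sec-bdry}

Put $\Lambda:=1+2k_m\gm_m$, and choose $\kappa>1$ so that
$\vartheta:=\kappa^L/\Lambda<1$. By (B2) and the Borel--Cantelli lemma, $V_n$
grows subexponentially for almost every $\ell$. Thus
\begin{equation}
\label{eq-sum}
  \sum_{n\in\Z}\kappa^{-|n|}\,(1+V_n)<\infty .
\end{equation}
We fix such an $\ell$, satisfying (A2)--(A4). Constants may depend on it.

Gradients, divergences and lengths on $\mD$ are the Euclidean ones in the
coordinates $(\al,\ph)$. We use the weight $w:=\kappa^{-|\nu|}$ and the norm
\[
  \|g\|:=\int_\mD|g|\,w\,d\al\,d\ph .
\]
For a distribution $g$, the same symbol denotes its total variation with weight
$w$. This is lower semicontinuous under convergence of distributions. The only
use of (\ref{eq-sum}) is that
\begin{equation}
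\label{eq-s}
  \|1\|+\|\nabla s\|<\infty .
\end{equation}

\begin{definition}
A set $A\subset\mD$ is \emph{determined by the remote past} if
$\ind_A=\lim_n g_n\circ P^{-n}$ almost everywhere, where each
$g_n:\mD\to\{0,1\}$ is constant on every rectangle.
\end{definition}

\begin{proposition}
\label{prop-per}
If both $A$ and $IA$ are determined by the remote past, then
$\|\nabla\ind_A\|<\infty$.
\end{proposition}

\proof There are three steps:
\begin{enumerate}
\item We construct vector fields $E_j$ tangent to dispersing fronts.
\item We bound their divergence, after cutting off the singularities.
\item We pass to the limit and combine the result with its time reversal.
\end{enumerate}

\noindent\emph{Step 1.} Starting from $\rho_0:=\gm_m$, define
\[
  \beta_j:=\frac{s}{s+2\rho_j},\qquad
  \rho_{j+1}\circ P:=\gm+\beta_j\rho_j,\qquad
  E_j:=\rho_j\,\partial_\al+(\rho_j+s)\,\partial_\ph .
\]
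(One may think of $\rho_j$ as the radius of curvature of an incoming front.)
These objects are $C^1$ on the open set of full measure where $P^{-j}$ is
defined. Since $0\le\beta_j\rho_j\le s/2$, we have
\begin{equation}
\label{eq-bounds}
  \gm_m\le\rho_j\le\gm_M+\frac1{2k_m},\qquad
  \beta_j\le\frac1\Lambda,\qquad \beta_j\le\frac{s}{2\gm_m}.
\end{equation}
In particular the fields $E_j$ are uniformly bounded.

In the range $\rho\ge\gm_m$, the functions $\beta=s/(s+2\rho)$ and $\beta\rho$
have bounded derivatives in $(s,\rho)$, and
$\partial_\rho(\beta\rho)=\beta^2\le\Lambda^{-2}$. Therefore
$|\rho_{j+1}-\rho_j|\le\const\,\Lambda^{-2j}$, and $\rho_j$ converges almost
everywhere to a limit $\rho_\infty$.

On the vector $\beta_jE_j/s$ we have $d\theta=1$ and $s\,d\al=\beta_j\rho_j$.
On the vector $E_{j+1}/s$ we have $d\ph-d\al=1$ and $s\,d\al=\rho_{j+1}$. So
(\ref{eq-der}) says that
\[
  P_*\big(\beta_jE_j/s\big)=\pm\,E_{j+1}/s .
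\]
Since $P$ preserves $d\mu=s\,d\al\,d\ph$, it also preserves the associated
divergence $Y\mapsto s^{-1}\dv(sY)$. Changing variables, we get, for any
locally Lipschitz function $g$,
\begin{align}
  \|E_{j+1}\,g\|&\simeq\|\beta_jE_j(g\circ P)\|,
  \label{eq-cv1}\\
  \|\dv(gE_{j+1})\|&\simeq\|\dv\big((g\circ P)\,\beta_jE_j\big)\|.
  \label{eq-cv2}
\end{align}
Here $\simeq$ means equality up to a factor in $[\kappa^{-L},\kappa^L]$, which
comes from the weight. In these norms the derivatives are taken pointwise, on
the open sets where the fields are defined.

By Lemma \ref{lem-der}, and by (\ref{eq-cv1}) with $g=\al$,
\[
  k_m\|\beta_jE_j\gm\|\le\|\beta_jE_j\al\|+\|\beta_jE_j(\al\circ P)\|
  \le\|\rho_j\|+\kappa^L\|\rho_{j+1}\|\le\const .
\]
Also $\|E_js\|\le\const$, by (\ref{eq-s}). Now (\ref{eq-cv1}) with
$g=\rho_{j+1}$ and the chain rule give
\[
  \|E_{j+1}\rho_{j+1}\|\le\kappa^L\,\|\beta_jE_j(\gm+\beta_j\rho_j)\|
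  \le\vartheta\,\|E_j\rho_j\|+\const .
\]
As $E_0\rho_0=0$ and $\vartheta<1$, we conclude that, uniformly in $j$,
\begin{equation}
\label{eq-rho}
  \|E_j\rho_j\|\le\const,\qquad\text{and hence}\qquad\|E_j\beta_j\|\le\const .
\end{equation}

\medskip\noindent\emph{Step 2.} Let $\zeta$ be equal to $0$ on $[0,1]$, to $1$
on $[2,\infty)$, and linear in between. For $\delta>0$ define, on each
rectangle,
\[
  \chi:=\prod_{h\in\mH}\zeta\big(|\xi-h(\theta)|/\delta\big).
\]
By Lemma \ref{lem-sing}(b), this Lipschitz function is supported in a compact
set of regular points of the rectangle. It tends to $1$ almost everywhere as
$\delta\to0$.

By Lemma \ref{lem-sing}(a), $|E_j\chi|\le\const/\delta$. Moreover $E_j\chi$
vanishes outside the strips $|\xi-h(\theta)|\le2\delta$, each of which has
$\mu$-measure at most $8\pi\delta$. Since
$\beta_j\,d\al\,d\ph\le d\mu/(2\gm_m)$ by (\ref{eq-bounds}), we obtain
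\begin{equation}
\label{eq-chi}
  \|\beta_jE_j\chi\|\le\const,\qquad\text{uniformly in $j$ and $\delta$}.
\end{equation}

Fix $n$. Set $f_0:=g_n$ and $f_{j+1}\circ P:=\chi f_j$, with $f_{j+1}:=0$
outside the image of $P$. Then $0\le f_j\le1$. For $j\ge1$, the support of $f_j$
meets each rectangle in a compact subset of the domain of $E_j$. So $f_jE_j$ is
locally Lipschitz on the whole of $\mD$, and its pointwise divergence is its
distributional divergence. By (\ref{eq-cv2}), the product rule,
(\ref{eq-rho}) and (\ref{eq-chi}),
\begin{align*}
  \|\dv(f_{j+1}E_{j+1})\|
  &\le\kappa^L\,\|\dv(\chi\beta_j\,f_jE_j)\|\\
  &\le\vartheta\,\|\dv(f_jE_j)\|
     +\kappa^L\big(\|E_j\beta_j\|+\|\beta_jE_j\chi\|\big)\\
  &\le\vartheta\,\|\dv(f_jE_j)\|+\const .
\end{align*}
Since $\dv(f_0E_0)=g_n\,\partial_\ph s$ has bounded norm, it follows that
$\|\dv(f_nE_n)\|\le\const$, uniformly in $n$ and $\delta$.

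We may divide the field by either of its components. Indeed, both are at least
$\gm_m$, and their derivatives along $E_n$ have bounded norm by
(\ref{eq-s}) and (\ref{eq-rho}). Thus
\begin{equation}
\label{eq-div}
  \Big\|\dv\frac{f_nE_n}{\rho_n+s}\Big\|
  +\Big\|\dv\frac{f_nE_n}{\rho_n}\Big\|\le\const .
\end{equation}

\medskip\noindent\emph{Step 3.} Let $f:=\ind_A$ and
$a:=\rho_\infty/(\rho_\infty+s)$. Then $a_0\le a\le1$ for a constant $a_0>0$.
As $\delta\to0$, we have $f_n\to g_n\circ P^{-n}$ almost everywhere. Next let
$n\to\infty$. The two fields in (\ref{eq-div}) converge, boundedly and almost
everywhere, to $(af,f)$ and $(f,f/a)$. Hence the distributions
\[
  \partial_\al(af)+\partial_\ph f,\qquad \partial_\al f+\partial_\ph(f/a)
\]
have finite norm. The same holds with $f\circ I$ in place of $f$. Changing
$\ph$ into $-\ph$ and writing $\bar a:=a\circ I$, we see that
\[
  \partial_\al(\bar af)-\partial_\ph f,\qquad
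  \partial_\al f-\partial_\ph(f/\bar a)
\]
have finite norm too. Adding the two left expressions and subtracting the two
right ones, we get
\[
  \big\|\partial_\al\big((a+\bar a)f\big)\big\|<\infty,\qquad
  \big\|\partial_\ph\big((1/a+1/\bar a)f\big)\big\|<\infty .
\]
Because $f$ takes only the values $0$ and $1$,
\[
  f=\min\Big\{1,\ \frac{(a+\bar a)f}{2a_0}\Big\}
   =\min\Big\{1,\ \frac{(1/a+1/\bar a)f}{2}\Big\}.
\]
Composition with a Lipschitz function multiplies the total variation of a
partial derivative by at most the Lipschitz constant, as one sees by
mollifying. So $\|\partial_\al f\|$ and $\|\partial_\ph f\|$ are finite.
\qed

The \emph{essential boundary} $\partial_*A$ is the set of points at which $A$
has neither density $0$ nor density $1$. We need the following classical result
of De Giorgi and Federer \cite[Thms.~3.59 and 3.61]{afp}.

\begin{theorem}
\label{thm-dg}
Let $R\subset\R^2$ be open, and let $A\subset R$ be a measurable set such that
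$\nabla\ind_A$ is a finite measure on $R$. Then $|\nabla\ind_A|$ is the length
measure on $R\cap\partial_*A$. Up to a set of length zero, $R\cap\partial_*A$ is
covered by countably many $C^1$ curves.
\end{theorem}

\begin{proposition}
\label{prop-str}
If $A$ is $P$-invariant mod $\mu$ and $\|\nabla\ind_A\|<\infty$, then $A$ is a
union of rectangles mod $\mu$.
\end{proposition}

\proof By Theorem \ref{thm-dg}, it suffices to show that $\partial_*A$ has
length zero. Suppose it does not.

Call a Borel set $B$ \emph{increasing} if it lies on countably many disjoint
$C^1$ curves whose tangents satisfy $d\al\,d\ph\ge0$ at the points of $B$. By
Theorem \ref{thm-dg}, either $\partial_*A$ or its image under $I$ contains an
increasing set $B$ of positive length. The set $IA$ also satisfies the
hypotheses, so we may assume that $B\subset\partial_*A$. Along an increasing
set, $|d\theta|=|d\al|+|d\ph|$. Therefore $|B|:=\int_Bw\,|d\theta|$ is positive,
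and
\begin{equation}
\label{eq-len}
  |B|\le\sqrt2\,\|\nabla\ind_A\|
  \qquad\text{for every increasing }B\subset\partial_*A .
\end{equation}

Almost every point of $B$, with respect to length, is regular. Otherwise Lemma
\ref{lem-sing}(b) gives a function $h$ and a subset of positive length on which
$\xi=h(\theta)$. As $\theta$ is a local parameter for the curve, $h$ is
differentiable at almost every point of this subset, and the derivative of
$\xi-h(\theta)$ along the curve vanishes at almost every such point. But this
derivative is $s\,d\al+t\,d\theta$ with $t>0$, which cannot vanish when
$d\al\,d\ph\ge0$. So we may discard the non-regular points of $B$.

Local diffeomorphisms preserve the points of density $0$ and of density $1$, and
$A$ is invariant. Hence $PB\subset\partial_*A$. By (\ref{eq-der}), $d\al'$ and
$d\ph'-d\al'$ have the same sign, so $PB$ is increasing, and
\[
  |d\theta'|=|d\ph'-d\al'|+2|d\al'|
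  \ge\Big(1+\frac{2\gm}{s'}\Big)|d\theta|\ge\Lambda\,|d\theta| .
\]
Since $P$ is injective, $|PB|\ge\kappa^{-L}\Lambda\,|B|=\vartheta^{-1}|B|$.
Iterating this inequality contradicts (\ref{eq-len}).
\qed

We can now prove the main result.

\begin{theorem}
\label{thm-main}
Assume \emph{(A1)--(A5)}, read with \emph{(B1)--(B2)}. Then, for $\Pi$-almost
every $\ell$, the system $(\mM,T_\ell,\mu)$ is recurrent.
\end{theorem}

\proof Take an $\ell$ as above for which (\ref{eq-drift}) holds almost
everywhere. For all but countably many $\eps>0$, the set $\{|u|=\eps\}$ is null.
For such an $\eps$, let $A:=\{u>\eps\}$, so that $IA=\{u<-\eps\}$. By
(\ref{eq-drift}), almost everywhere,
\[
  \ind_A=\lim_n\ind_{\{\nu<-\eps n\}}\circ P^{-n},\qquad
  \ind_{IA}=\lim_n\ind_{\{\nu>\eps n\}}\circ P^{-n}.
\]
By Propositions \ref{prop-per} and \ref{prop-str}, the invariant set $A$ is a
union of rectangles mod $\mu$. Every rectangle is symmetric under $I$, so
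$A=IA$ mod $\mu$. These two sets are disjoint, hence null. Letting $\eps\to0$,
we find that $u=0$ almost everywhere, and Proposition \ref{prop-rec} applies.
\qed

\section{Extensions}
\label{sec-ext}

The proof of Theorem \ref{thm-main} uses neither (A5) nor the ergodicity of
$\Pi$, only its invariance. We end by weakening (B1) and (B2), and by applying
the argument to compact tables.

\subsubsection*{One curved wall is enough}

Let $U$ be a component of the interior of $\ta_\ell$ whose boundary contains an
arc. We claim that (A2)--(A4) force almost every trajectory in $U$ to meet an
arc. Thus (B1) only excludes purely polygonal components.

Let $H\subset U\times S^1$ be the set of states whose trajectory meets an arc.
It has positive measure. Follow a state forward until it meets an arc, reaches
time $\gm_M+1$, or makes $M+1$ flat reflections. By (A3), for almost every state
the first outcome means that it lies in $H$, and the others mean that it does
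not. If no singular contact intervenes, nearby states are classified in the same
way, so $\ind_H$ is almost everywhere constant near that state. The same applies
backward in time.

The remaining states form a closed set, and have singular contacts on both
sides. After unfolding as in Lemma \ref{lem-sing}, their lines satisfy
$\xi=h_1(\theta)=h_2(\theta)$ for one of countably many pairs of support
functions, with distinct contact points. Then either $h_1'\ne h_2'$ at $\theta$,
or one of the two derivatives does not exist. Each alternative occurs for at
most countably many $\theta$. So these states lie on countably many segments,
which cannot disconnect the three-dimensional manifold $U\times S^1$. Hence $H$
has full measure.

\subsubsection*{Independent cells}

If the $\ell_n$ are independent, (B2) can be dropped, by a barrier argument in
the spirit of \cite{l2}. Choose $V^*$ with $\Pi(V_0\le V^*)>0$, and let $\Pi'$
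be the product law obtained by conditioning every cell on this bound. Its
finite-dimensional marginals are absolutely continuous with respect to those of
$\Pi$. It therefore inherits (A2)--(A4) and (B1), which involve boundedly many
cells at a time. It also satisfies (B2), so $\Pi'$-almost every LT is recurrent.

Let $J_n$ be the measure of the set of points that enter $C_1\cup\dots\cup C_n$
at its left end and next leave it at its right end. By reversibility, the
opposite direction gives the same value. In a recurrent LT, $J_n\to0$. Given
$\eps>0$, there is thus an $n$ for which the event $\{J_n<\eps\}$ has positive
probability under $\Pi'$, and hence under $\Pi$. So, for $\Pi$-almost every
$\ell$, each gate lies between two blocks of cells with transmission less than
$\eps$.

Let $B\subset\mM$ be based at one gate, and suppose that none of its points
returns to it. The sets $T_\ell^jB$ are disjoint. So almost every orbit from $B$
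visits a given set of finite measure only finitely often, and must traverse one
of the two blocks. The map that sends a point of $B$ to the start of its first
traversal is injective and preserves $\mu$. Therefore $\mu(B)\le2\eps$ for every
$\eps$, and $B$ is null.

\subsubsection*{Compact tables}

Consider a compact table satisfying (A2)--(A4), and take $\kappa=1$. If $f_0$ is
any $C^1$ function with values in $[0,1]$, Step 2 of Proposition \ref{prop-per}
gives
\[
  \|\dv(f_nE_n)\|\le\const\,\big(1+\vartheta^n\|\nabla f_0\|\big).
\]
Given an invariant set $A$, choose such functions $g_n$ converging to $\ind_A$
in $L^1(\mu)$, so slowly that $\vartheta^n\|\nabla g_n\|$ stays bounded. By
invariance, $g_n\circ P^{-n}\to\ind_A$ in $L^1(\mu)$, and so almost everywhere
along a subsequence. The same can be done for $IA$. Step 3 and Proposition
\ref{prop-str} then show that $A$ is a union of rectangles. This recovers
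Sinai's local ergodicity for these tables.

\end{document}
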